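\documentclass[oneside,10pt]{amsart}
\usepackage[letterpaper,left=1.2in,right=1.2in,top=1in,bottom=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\newcommand{\Br}{\operatorname{Br}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Hoh}{\mathrm{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}

\title{The index of a Brauer class and the degrees of its splitting covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

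\begin{document}

\begin{abstract}
On a connected scheme that is affine, or quasi-projective over a field, the index of a Brauer class is the
greatest common divisor of the degrees of the finite flat covers that split it, and every large multiple of
the index is such a degree. Over an infinite field and in fixed dimension the threshold is polynomial in the
index, and over a commutative ring all large matrix algebras over an Azumaya algebra contain an analogue of a
maximal subfield.
\end{abstract}
\maketitle

\section{Introduction}

Let $A$ be a central simple algebra of degree $n$ over a field $k$, and let $\alpha \in \Br(k)$ be its class.
The order of $\alpha$ is its period, $\per(\alpha)$, and the degree of the division algebra underlying $A$ is
its index, $\ind(\alpha)$. Although it is defined by noncommutative algebra, the index can be read from the
commutative algebras that split $\alpha$. This rests on two classical facts, for which see \cite{GS}:
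\begin{enumerate}
\item \label{f1} $\ind(\alpha)$ is the greatest common divisor of the degrees of the finite extensions of $k$
  that split $\alpha$;
\item \label{f2} $A$ has a commutative subalgebra of dimension $n$ that is its own centralizer and splits $A$.
\end{enumerate}

Over a connected scheme $X$, central simple algebras are replaced by Azumaya algebras, and $\Br(X)$ denotes
the group of their classes. Following Antieau and Williams \cite{AWprime}, one sets
\[ \ind(\alpha) = \gcd\{\deg(A) : [A] = \alpha\}. \]
By a \textit{splitting cover} of $\alpha$ we mean a finite locally free surjection $f\colon Y \to X$ with
$f^*\alpha = 0$. One cannot ask for $f$ to be \'etale, since simply connected varieties may have nonzero Brauer
groups. The problem considered here is whether \eqref{f1} and \eqref{f2} survive, with splitting covers in
place of field extensions. It is easy to see that $\ind(\alpha)$ divides the degree of any splitting cover, so
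the problem is to construct covers whose degrees have no further common factor.

Both facts hold over local rings, by work going back to Auslander and Goldman \cite{AG}. On a smooth
quasi-projective surface over an algebraically closed field, an Azumaya algebra of degree $n$ is split by a
smooth cover of degree $n$. This is a construction of Artin, which appears in de Jong's paper \cite{dJ} on the
period--index problem, and a detailed proof in characteristic $0$ is given by Ojanguren and Parimala
\cite{OP}. The cover is the spectral cover of a general section of the algebra. The construction breaks down
in dimension $3$, where one meets matrices with two-dimensional eigenspaces.

In higher dimensions, splitting covers are known to exist by the theorem of Kresch and Vistoli \cite{KV} on
Deligne--Mumford stacks over a field, and by that of Gabber, Liu and Lorenzini \cite{GLL} on quasi-sections over
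an affine base. Both arguments cut a projective family by hypersurfaces. A cover cut out in this way from the
Severi--Brauer scheme of an algebra of degree $n$ has degree divisible by $\per(\alpha)^{n-1}$. Such covers
are exponentially large in $n$, and they do not compute the index. As far as we know, \eqref{f1} had not been
established for general commutative rings, or for varieties of dimension at least $3$.

We prove \eqref{f1} for all connected affine schemes, and for all connected quasi-projective schemes over a
field. Indeed, the main result, Theorem \ref{th:main}, says that every sufficiently large multiple of the
index is the degree of a splitting cover. For a $d$-dimensional scheme over an infinite field, the threshold
is a polynomial in $\ind(\alpha)$ of degree about $4\sqrt d$, and the covers may be taken smooth if $X$ is
smooth. We also prove a stable form of \eqref{f2}, in Theorem \ref{th:affine}: over a commutative ring, it
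holds for $\Mat_r(A)$ for all sufficiently large $r$.

Neither statement holds without its qualifications. There is a class of index $2$ on a smooth affine variety
that contains no Azumaya algeb ra of degree $2$ \cite{AWorders}, and so has no splitting cover of degree $2$.
Some hypothesis on $X$ is needed too: Proposition \ref{pr:counter} gives an Azumaya algebra, on a
non-separated scheme of finite type over $\CC$, with no splitting cover at all. We do not treat the remaining
separated schemes, and we make no claim that our threshold is optimal.

\section{Twisted Sheaves and Splitting Covers}

Fix a $\mathbb{G}_m$--gerbe on $X$ representing $\alpha$. We use the language of twisted sheaves, as in
\cite{Lieblich}, and call an $\alpha$--twisted locally free sheaf of finite rank on an $X$--scheme a
\textit{twisted bundle}. If $V$ and $W$ are twisted bundles, then $\Hom(V,W)$ is an ordinary vector bundle.
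The Azumaya algebras in the class $\alpha$ are the algebras $\End(V)$ with $V$ of positive rank, so that
$\ind(\alpha)$ is the greatest common divisor of the ranks of the twisted bundles on $X$. An $X$--scheme
splits $\alpha$ if and only if it carries a twisted line bundle.

For $V$ of rank $n$, write $\PP(V) \to X$ for the Severi--Brauer scheme of rank-one quotients of $V$. The
tautological quotient $\OO(1)$ is a twisted line bundle with direct image $V$. In particular, any $X$--scheme
that maps to $\PP(V)$ splits $\alpha$. The bundle $V^\vee(1)$ is untwisted.

The next observation is standard, and is used for instance in \cite{Gabber}.

\begin{proposition} \label{pr:divides}
If $X$ is connected, then $\ind(\alpha)$ divides the degree of every splitting cover of $\alpha$. The set of
these degrees is closed under addition.
\end{proposition}
\begin{proof}
If $f\colon Y \to X$ is a splitting cover and $L$ is a twisted line bundle on $Y$, then $f_*L$ is a twisted
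bundle of rank $\deg f$. For the second assertion, take disjoint unions.
\end{proof}

Before constructing covers, we show that they need not exist. As in the example of Edidin, Hassett, Kresch and
Vistoli \cite{EHKV}, a non-separated scheme serves to limit the supply of vector bundles. Their class is not
represented by an Azumaya algebra, whereas this one is.

\begin{proposition} \label{pr:counter}
There is a connected scheme of finite type over $\CC$ carrying an Azumaya algebra whose class has no splitting
cover.
\end{proposition}
\begin{proof}
Let $S$ be a projective K3 surface, let $\alpha \in \Br(S)$ be nonzero, and let $C$ be a smooth member of a very
ample linear system $|\OO_S(1)|$.

We first find a representative of $\alpha$ whose restriction to $C$ is a matrix algebra. Choose a twisted bundle
$E$ on $S$, of rank $r \ge 2$. By Tsen's theorem there is a twisted line bundle $N$ on $C$, and we write
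$E|_C = G \otimes N$. Replacing $E$ by a direct sum of copies of itself, we may assume that $\deg G$ is
divisible by $C^2$. Since $\Pic^0(C)$ is divisible, we may then alter $N$ so that $\det G \cong \OO_C(j)$ for
some $j$.

For large $m$, a general map $\OO_C(-m)^{\oplus r} \to G$ is injective with cokernel $\OO_\Gamma$, where
$\Gamma$ is a reduced divisor in $|\OO_C(j+rm)|$. Since $\Hoh^1(S,\OO_S(j+rm-1)) = 0$, there are curves
$D \in |\OO_S(j+rm)|$ with $D \cap C = \Gamma$. They meet $C$ transversally, and a general one is smooth by
Bertini's theorem. The image of $\OO_C(-m)^{\oplus r} \otimes N$ determines a hyperplane in the fibre of $E$ at
each point of $\Gamma$. Let $N'$ be a twisted line bundle of large degree on $D$. There are maps $E|_D \to N'$
having these hyperplanes as their kernels on $\Gamma$, and a general such map is surjective because $r \ge 2$.
The kernel $E'$ of $E \to N'$ is a twisted bundle on $S$, and transversality gives
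\[ E'|_C = \ker\big(E|_C \to N'|_\Gamma\big) \cong \OO_C(-m)^{\oplus r} \otimes N. \]
Hence $\End(E')|_C \cong \Mat_r(\OO_C)$.

Let $Z$ be the total space of $\OO_C(-1)^{\oplus 2}$. Its affinization $Z \to Z_0$ contracts the zero section $C$
to the vertex of the cone over $C \times \PP^1$, and is an isomorphism elsewhere. Let $Z'$ be obtained by gluing
$Z$ to $Z_0$ along $Z \setminus C$. The restriction to $Z$ of a vector bundle on $Z'$ agrees away from $C$ with a
bundle pulled back from $Z_0$. As $C$ has codimension $2$ in the smooth variety $Z$, the two bundles are
isomorphic. Thus every vector bundle on $Z'$ is trivial on the closed subscheme $C$. Let $X$ be the union of
$S$ and $Z'$ along $C$. By Milnor patching \cite{Ferrand}, the algebras $\End(E')$ and $\Mat_r(\OO_{Z'})$ glue to
an Azumaya algebra on $X$.

Suppose that $f\colon Y \to X$ is a splitting cover of its class. Let $Y'$ be the normalization of a reduced
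irreducible component of $Y \times_X S$. The map $g\colon Y' \to S$ is finite and surjective, and it is flat
because $Y'$ is Cohen--Macaulay. The image $B$ of $(f_*\OO_Y)|_S$ in $g_*\OO_{Y'}$ is torsion-free of full rank,
and $B|_C$ is a quotient of a trivial bundle. Therefore
\[ c_1(g_*\OO_{Y'}) \cdot C \ \ge\ c_1(B) \cdot C \ \ge\ 0. \]
The discriminant of $g$ is an effective divisor of class $-2c_1(g_*\OO_{Y'})$, and $C$ is ample, so the
discriminant is empty. Thus $g$ is \'etale, and it is an isomorphism since $S$ is simply connected. But
$g^*\alpha = 0$, a contradiction.
\end{proof}

\section{Maximal Commutative Subalgebras}

In this section $X = \Spec R$ is connected and affine. We call a twisted bundle $W$ on $X$ \textit{induced} if
$W \cong f_*L$, where $f\colon Y \to X$ is finite locally free and $L$ is a twisted line bundle on $Y$. Direct
sums of induced bundles are induced. If $W = f_*L$ is nonzero, then $f$ is a splitting cover of degree $\rk W$,
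and $f_*\OO_Y$ is a commutative subalgebra of $\End(W)$. It is its own centralizer, because
$\End_{\OO_Y}(L) = \OO_Y$.

For an $X$--scheme $Z$, let $K_0(Z,\alpha)$ be the Grothendieck group of twisted perfect complexes. It is a module
over $K_0(Z)$, and derived direct image along a projective, flat, finitely presented morphism acts on it and
satisfies the projection formula. We use the same symbol for a bundle and its class. If $V$ is a nonzero
twisted bundle on $X$, then $\Hom(V,-)$ identifies twisted bundles on $X$ with finitely generated projective
$\End(V)$--modules. Consequently every twisted bundle on $X$ is a summand of some $V^{\oplus r}$, and two twisted
bundles with the same class in $K_0(X,\alpha)$ become isomorphic after adding a third.

We need the following case of \cite[Theorem 5.1]{GLL}. If $Z \to X$ is projective and finitely presented, and $H$
is a relatively very ample line bundle, then for all sufficiently large $m$ there is a section of
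$H^{\otimes m}$ whose zero scheme contains no positive-dimensional irreducible component of any fibre.

Write $I \subseteq K_0(X,\alpha)$ for the subgroup generated by the induced bundles.

\begin{lemma} \label{l:cut}
Let $g\colon Z \to X$ be projective, flat and finitely presented, with Cohen--Macaulay fibres of pure dimension
$b$. If $L$ is a twisted line bundle on $Z$ and $M_1, \dots, M_b$ are line bundles on $Z$, then
\[ g_*\Big( L \prod_{i=1}^b (1 - M_i^{-1}) \Big) \in I. \]
\end{lemma}
\begin{proof}
We use induction on $b$. For $b=0$ the morphism $g$ is finite locally free, and there is nothing to prove.
Suppose $b > 0$, and let $G \subseteq \Pic(Z)$ consist of those $M_b$ for which the assertion holds for all choices
of $L, M_1, \dots, M_{b-1}$. The identities
\[ 1 - (MM')^{-1} = (1 - M^{-1}) + M^{-1}(1 - M'^{-1}), \qquad 1 - M = -M(1 - M^{-1}) \]
show that $G$ is a subgroup.

Let $H$ be very ample. For every large $m$, choose a section of $H^{\otimes m}$ as above, with zero scheme $D$. The
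fibres of $g$ have no embedded points, so $D$ is a relative effective Cartier divisor. It is flat over $X$, with
Cohen--Macaulay fibres of pure dimension $b-1$. Since $1 - H^{-m} = \OO_D$, the inductive hypothesis gives
$H^{\otimes m} \in G$. Using two consecutive values of $m$, we find $H \in G$. Very ample line bundles generate
$\Pic(Z)$, so $G = \Pic(Z)$.
\end{proof}

The next statement may be compared with Brauer's induction theorem.

\begin{proposition} \label{pr:induction}
The group $K_0(X,\alpha)$ is generated by induced bundles.
\end{proposition}
\begin{proof}
Let $V$ be a twisted bundle of rank $n>0$. The morphism $\pi\colon T = \PP(V) \times \PP^1 \to X$ is smooth of
relative dimension $n$, and $E = V^\vee(1,1)$ is an untwisted bundle of rank $n$ on $T$. We claim that
\begin{equation} \label{eq:koszul}
\pi_*\Big( \OO(1,0) \sum_{i=0}^n (-1)^i \Lambda^i E^\vee \Big) = V.
\end{equation}
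Up to sign, the $i$--th term is the derived direct image of $\Lambda^i V \otimes \OO(1-i,-i)$. For $i = 0$ this is
$V$. For $i=1$ it vanishes because $\OO(-1)$ has no cohomology on $\PP^1$. For $2 \le i \le n$ it vanishes because
$\OO(1-i)$ has no cohomology on $\PP^{n-1}$. This proves \eqref{eq:koszul}.

Let $q\colon F \to T$ be the bundle of complete flags in $E$, and let $c$ be its relative dimension. If
$N_1, \dots, N_n$ are the graded pieces of the tautological flag, then the sum in \eqref{eq:koszul} pulls back to
$\prod_i (1 - N_i^{-1})$. On a projective bundle of relative dimension $a$, the class $(1 - \OO(-1))^a$ has direct
image $1$. Since $q$ is a tower of projective bundles, there are line bundles $M_1, \dots, M_c$ on $F$ with
$q_*\prod_j(1 - M_j^{-1}) = 1$. The projection formula now gives
\[ V = (\pi q)_*\Big( \OO(1,0) \prod_{i=1}^n (1 - N_i^{-1}) \prod_{j=1}^c (1 - M_j^{-1}) \Big). \]
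The relative dimension of $F$ over $X$ is $n + c$, so $V \in I$ by Lemma \ref{l:cut}.
\end{proof}

\begin{theorem} \label{th:affine}
Let $A$ be an Azumaya algebra of degree $n$ over a commutative ring $R$ with connected spectrum. For all
sufficiently large $r$, the algebra $\Mat_r(A)$ has a commutative subalgebra that is projective of rank $rn$ over
$R$, is its own centralizer, and splits $A$.
\end{theorem}
\begin{proof}
Write $A = \End(V)$. We must show that $V^{\oplus r}$ is induced for all large $r$. The set of such $r$ is closed
under addition, so it is enough to find two coprime members. By Proposition \ref{pr:induction}, there are
induced bundles $W_1$, $W_2$ and a twisted bundle $U$ such that
\begin{equation} \label{eq:stable}
V \oplus W_1 \oplus U \cong W_2 \oplus U.
\end{equation}
Adding a copy of $W_2$ to both $W_1$ and $W_2$, we may assume $W_1 \ne 0$.

A theorem of Bass \cite[Chapter IX, \S 4]{Bass} says that a finitely generated projective module of positive rank
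becomes free of positive rank after tensoring with another such module. Choose $Q$ with
$\End(W_1) \otimes Q \cong R^{\oplus a}$, and put $N = \Hom(W_1,V) \otimes Q$. Then
$W_1 \otimes N \cong V^{\oplus a}$. The module $N$ is a projective generator, so
$N^{\oplus b} \cong R^{\oplus 2} \oplus N'$ for some $b$ and some $N'$. With $r_0 = ab$, we obtain
\[ V^{\oplus r_0} \cong W_1 \oplus W_3, \qquad W_3 = W_1 \otimes (R \oplus N'). \]
Make $R \oplus N'$ into an $R$--algebra in which $N'$ is an ideal of square zero. If $W_1$ is induced from $Y$, then
$W_3$ is induced from $Y \times_X \Spec(R \oplus N')$. In particular $V^{\oplus r_0}$ is induced.

By enlarging $U$ in \eqref{eq:stable}, we may take $U = V^{\oplus c r_0}$ for some $c$. Adding $W_3$ to both sides
yields
\[ V^{\oplus (1 + (c+1) r_0)} \cong W_2 \oplus W_3 \oplus V^{\oplus c r_0}, \]
which is induced. The integers $r_0$ and $1 + (c+1)r_0$ are coprime.
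\end{proof}

\section{Index \& Degree}

Until Theorem \ref{th:main}, let $X$ be a quasi-projective scheme of dimension $d$ over an infinite field $k$. We
begin with two statements about general position. The first is a familiar dimension count. The second is a
variant of the device by which Kresch and Vistoli \cite{KV} control the dimensions of all the fibres of a
hypersurface at once.

\begin{lemma} \label{l:avoid}
Let $\mathcal{E}$ be a vector bundle on $X$, and let $B$ be a closed subset of its total space that is stable under
scaling and has codimension greater than $d$ in every geometric fibre. Let $\mathcal{L}$ be a line bundle, and let
$W$ be a finite-dimensional space of sections generating $\mathcal{E} \otimes \mathcal{L}$. Then a general member
of $W$ nowhere meets the subset of $\mathcal{E} \otimes \mathcal{L}$ corresponding to $B$.
\end{lemma}
\begin{proof}
Evaluation is a surjective linear map on each fibre, so the preimage of that subset in $X \times W$ has dimension
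less than $\dim W$. It does not dominate $W$.
\end{proof}

\begin{lemma} \label{l:points}
Let $T$ be a projective scheme over an algebraically closed field, let $G$ be a vector bundle on $T$, and let $W$
be a finite-dimensional space of sections that surjects onto $\bigoplus_i G|_{t_i}$ for any $d+1$ distinct points
$t_i$. Let $C$ be a closed subset of the total space of $G$, of codimension at least $\kappa$ in each fibre. If
$r \ge 1$ and $r > \dim T - \kappa$, then
\[ \{ \sigma \in W : \dim \sigma^{-1}(C) \ge r \} \]
has codimension greater than $d$ in $W$.
\end{lemma}
\begin{proof}
The tuples $(\sigma, t_0, \dots, t_d)$ with the $t_i$ distinct and all $\sigma(t_i)$ in $C$ form a set of dimension
at most $\dim W + (d+1)(\dim T - \kappa)$. Its fibre over a section of the stated kind has dimension at least
$(d+1)r$. The codimension of the set of such sections is therefore at least $(d+1)(r - \dim T + \kappa)$.
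\end{proof}

Let $s$ be the least positive integer such that $s^2 + s \ge d$. For $n \ge 1$, define
\begin{equation} \label{eq:degree}
e_n(u) = (1+u)^s \sum_{i=0}^{s-1} \binom{s-1}{i} \binom{n}{i+1} (nu)^i.
\end{equation}
This is an integer polynomial in $u$ of degree at most $2s-1$, and $e_n(0) = n$.

A spectral cover parametrizes the kernels of a one-parameter family of matrices. In the following
construction we use an $s$--parameter family, which is enough to make the scheme of kernels flat over $X$. Only
$s-1$ hypersurfaces are then needed to make it finite. When $d \le 2$ we have $s=1$, and the construction is a
form of Artin's.

\begin{proposition} \label{pr:covers}
Suppose that $\alpha$ is represented by an Azumaya algebra of degree $n$. For every integer $u \ge \max\{d,1\}$,
there is a splitting cover $Y \to X$ of degree $e_n(u)$. If $X$ is smooth over $k$, then $Y$ may be taken smooth.
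\end{proposition}
\begin{proof}
Let $V$ be a twisted bundle of rank $n$, and let $\pi\colon T = \PP(V) \times \PP^s \to X$. On $T$ we have the
untwisted bundles
\[ E = V^\vee(1,1+u), \qquad D = \big(\det V^\vee(1,0)\big)^{\otimes u} \otimes \OO(0,1+u). \]
On a geometric fibre $\PP^{n-1} \times \PP^s$ they restrict to $\OO(1,1+u)^{\oplus n}$ and $\OO(nu,1+u)$. Their
direct images are vector bundles whose formation commutes with base change.

A geometric fibre of $\pi_*E$ is the space of $n \times n$ matrices $M(t)$ of forms of degree $1+u$ on $\PP^s$. The
zero scheme $Z_M$ of the corresponding section of $E$ consists of the pairs $(x,t)$ with $xM(t) = 0$. We claim
that the matrices with $\dim Z_M \ge s$ form a set of codimension greater than $d$.

Let $\Sigma_j \subseteq \PP^s$ be the locus where $M(t)$ has corank at least $j$. It is empty for $j > n$, and for
$j \le n$ the matrices of corank at least $j$ have codimension $j^2$ in $\Mat_n$. Forms of degree $1+u$ take
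arbitrary values at any $d+1$ points. For $1 \le j \le s$ we have $s - j + 1 > s - j^2$, so Lemma \ref{l:points}
shows that $\dim \Sigma_j \le s - j$ outside a set of codimension greater than $d$. The matrices for which
$\Sigma_{s+1}$ is nonempty have codimension at least
\[ (s+1)^2 - s = s^2 + s + 1 > d. \]
For every remaining $M$, the fibres of $Z_M$ over $\Sigma_j \setminus \Sigma_{j+1}$ have dimension $j-1$, and hence
$\dim Z_M \le s-1$. This proves the claim.

The condition $\dim Z_M \ge s$ defines a closed subset of the total space of $\pi_*E$ that is stable under scaling.
By Lemma \ref{l:avoid}, for sufficiently ample $\mathcal{L}$ there is a section of $E \otimes \pi^*\mathcal{L}$ whose
zero scheme $Z_{s-1}$ has all its fibres of dimension at most $s-1$. The morphism $\pi$ is smooth of relative
dimension $n+s-1$, so the $n$ local equations of $Z_{s-1}$ form a regular sequence on each fibre. Thus $Z_{s-1}$ is
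flat over $X$, with Cohen--Macaulay fibres of pure dimension $s-1$.

Suppose that $Z_r \subseteq T$ has been constructed with these properties and with fibres of dimension $r \ge 1$.
Sections of $\OO(nu,1+u)$ take arbitrary values at any $d+1$ points. Apply Lemma \ref{l:points} to a geometric
fibre of $Z_r$, with $C$ the zero section. It shows that the sections vanishing on a component of that fibre have
codimension greater than $d$. By Lemma \ref{l:avoid}, a section of $D \otimes \pi^*\mathcal{L}$ cuts out a subscheme
$Z_{r-1} \subseteq Z_r$ that is flat over $X$, with Cohen--Macaulay fibres of pure dimension $r-1$.

The scheme $Y = Z_0$ is proper, flat and quasi-finite over $X$, and it splits $\alpha$ because it maps to $\PP(V)$.
By B\'ezout's theorem, its degree is the coefficient of $h^{n-1}\tau^s$ in
\[ \big(h + (1+u)\tau\big)^n \big(nuh + (1+u)\tau\big)^{s-1}, \]
which is $e_n(u)$.

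Finally, suppose that $X$ is smooth, and let $G$ be $E$ or $D$. In each use of Lemma \ref{l:avoid}, take
$\mathcal{L} = \mathcal{L}_0 \otimes \mathcal{L}_1$ and $W = W_0 \otimes W_1$, where $W_0$ generates
$\pi_*G \otimes \mathcal{L}_0$ and $W_1$ is a very ample system of sections of $\mathcal{L}_1$. On each fibre of
$\pi$, the sections of $G$ generate its first-order jets. The members of $W_1$ that vanish at a given point of $X$
supply the cotangent directions coming from the base. So $W$ generates the first-order jets of
$G \otimes \pi^*\mathcal{L}$ on $T$, and therefore on any closed subscheme of $T$. By Bertini's theorem, a general
choice at each stage makes every $Z_r$ smooth over $k$.
\end{proof}

The bound in the main theorem depends on the index rather than on a chosen algebra. For this we use Serre's
general position argument, which applies equally to twisted bundles.

\begin{lemma} \label{l:ranks}
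If $X$ is connected, then every positive multiple $n$ of $\ind(\alpha)$ with $n \ge d$ is the degree of an Azumaya
algebra representing $\alpha$.
\end{lemma}
\begin{proof}
Choose twisted bundles with $\rk V_1 - \rk V_2 = n$. The non-injective maps have codimension $n+1$ in each fibre of
$\Hom(V_2,V_1)$. By Lemma \ref{l:avoid}, some map $V_2 \otimes \mathcal{L}^{-1} \to V_1$ is injective on every fibre.
Its cokernel is a twisted bundle of rank $n$.
\end{proof}

\begin{lemma} \label{l:semigroup}
Let $\Sigma$ be a nonempty set of positive integers, each at most $N$, with greatest common divisor $g$. Every
multiple of $g$ that is at least $N^2$ is a sum of elements of $\Sigma$, repetitions being allowed.
\end{lemma}
\begin{proof}
Fix $a \in \Sigma$. The image of $\Sigma$ generates $g\mathbb{Z}/a\mathbb{Z}$, so each multiple of $g$ is congruent
modulo $a$ to a sum of fewer than $a$ elements of $\Sigma$. This sum is less than $N^2$, and we may add copies of
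$a$ to it.
\end{proof}

We can now establish \eqref{f1}.

\begin{theorem} \label{th:main}
Let $X$ be a connected scheme that is affine, or quasi-projective over a field, and let $\alpha \in \Br(X)$. Then
$\ind(\alpha)$ is the greatest common divisor of the degrees of the splitting covers of $\alpha$, and every
sufficiently large multiple of $\ind(\alpha)$ is such a degree.

If $X$ is quasi-projective of dimension $d$ over an infinite field, and $s$ is the least positive integer with
$s^2+s \ge d$, then this is so for every multiple of $\ind(\alpha)$ that is at least
\begin{equation} \label{eq:bound}
\big( (d + 2s + 1)(2\ind(\alpha) + d) \big)^{4s-2}.
\end{equation}
If $X$ is smooth and quasi-projective over a field, the covers may be taken smooth.
\end{theorem}
\begin{proof}
By Proposition \ref{pr:divides} and Lemma \ref{l:semigroup}, it is enough to find finitely many splitting covers
whose degrees have greatest common divisor dividing $\ind(\alpha)$.

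Suppose $X$ is affine. For each Azumaya algebra of degree $n$ in the class $\alpha$, Theorem \ref{th:affine} gives
covers of degrees $rn$ and $(r+1)n$. Since $\ind(\alpha)$ is the greatest common divisor of finitely many such
$n$, this case is proved.

Suppose $X$ is quasi-projective over an infinite field. Let $n_1$ be the least positive multiple of $\ind(\alpha)$
that is at least $d$, and let $n_2 = n_1 + \ind(\alpha)$. Both are at most $2\ind(\alpha) + d$. By Lemma
\ref{l:ranks} and Proposition \ref{pr:covers}, there are splitting covers of degrees
\[ e_n(u), \qquad n \in \{n_1,n_2\}, \quad d+1 \le u \le d+2s. \]
The finite difference of order $2s$ of $e_n$ vanishes, so $e_n(0) = n$ is an integer combination of any $2s$
consecutive values of $e_n$. The greatest common divisor of the displayed degrees therefore divides
$\gcd\{n_1,n_2\} = \ind(\alpha)$. Using $\binom{n}{i+1} \le n^{i+1}$ in \eqref{eq:degree}, we find
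\[ e_n(u) \le n(1+u)^s(1+n^2u)^{s-1} \le \big(n(1+u)\big)^{2s-1}, \]
and Lemma \ref{l:semigroup} gives the threshold \eqref{eq:bound}.

Suppose $X$ is quasi-projective over a finite field $k$, and let $n$ be the degree of a representative of $\alpha$.
For a prime $\ell$, the union of the extensions of $k$ of $\ell$--power degree is an infinite field. Over it,
Proposition \ref{pr:covers}, which does not require connectedness, gives a splitting cover of degree $e_n(u)$. This
cover and its map to $\PP(V)$ descend to a finite subextension, giving a splitting cover of $X$ of degree
$\ell^a e_n(u)$ for some $a$. Taking $\ell = 2$ and $\ell = 3$, and $2s$ consecutive values of $u$, we obtain covers
whose degrees have greatest common divisor dividing $n$. We conclude by varying $n$.

In the last two cases the covers constructed are smooth when $X$ is, and so are their disjoint unions.
\end{proof}

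The covers in the theorem need not be connected. Passing to connected components shows that the statement about
the greatest common divisor holds for connected covers as well.

Antieau and Williams \cite{AWprime} proved that $\per(\alpha)$ and $\ind(\alpha)$ have the same prime divisors. It
follows from their result and Theorem \ref{th:main} that every sufficiently high power of $\per(\alpha)$ is the
degree of a splitting cover. Because \eqref{eq:bound} is polynomial in the index, a period--index bound makes the
exponent uniform.

\begin{corollary}
Let $X$ be a smooth connected complex projective variety. There is an integer $e$, depending only on $X$, such
that every $\alpha \in \Br(X)$ is split by a smooth finite flat cover of degree $\per(\alpha)^e$.
\end{corollary}
\begin{proof}
Huybrechts and Mattei \cite{HM} proved that there is an integer $e_0$ such that the index of every
$\alpha \in \Br(X)$ at the generic point divides $\per(\alpha)^{e_0}$. A twisted vector space at the generic point
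extends to a coherent twisted sheaf on $X$, and this has a finite resolution by twisted bundles. So
$\ind(\alpha)$ divides $\per(\alpha)^{e_0}$ too. We may assume $\per(\alpha) \ge 2$. Then \eqref{eq:bound} is at most
$\per(\alpha)^e$ for some $e \ge e_0$ depending only on $e_0$ and $\dim X$, and Theorem \ref{th:main} applies.
\end{proof}

To give a sense of the numbers involved, consider an Azumaya algebra of degree and period $101$ on a smooth
complex quasi-projective threefold. A cover cut out by hypersurfaces in its Severi--Brauer scheme has degree
divisible by $101^{100}$. Here $s = 2$, and \eqref{eq:degree} reads $e_{101}(u) = 101(1+u)^2(1+5050u)$. The values
$u=3$ and $u=4$ give smooth splitting covers of degrees
\[ 101 \cdot 242{,}416 \qquad \text{and} \qquad 101 \cdot 505{,}025, \]
and the greatest common divisor of these two numbers is already $101$.

\end{document}
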